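\documentclass[fleqn]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{algo}{Algorithm}{\bfseries}{\rmfamily}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Faster semi-local comparison\\ and window counting in compressed strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A text given by a straight-line program (SLP) can be compared with a
pattern without being expanded. For an SLP of length $\bar m$ and a plain
pattern of length $n$, Tiskin computed the longest common subsequence
(LCS) score, and its partial semi-local generalisation, in time
$O(\bar m n^{1.5})$, and later in time $O(\bar m n\log n)$. We reduce this
to $O(\bar m n\log\log n)$ on a word RAM. The main tool is an
$O(n\log\log n)$-time algorithm for multiplying simple unit-Monge
matrices, in which both the factors and the product are represented by
wavelet trees. We also count the minimal text windows containing the
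pattern as a subsequence in time $O(\bar m+n+\bar m n/\log n)$, improving
on the bound $O(\bar m n)$ of Yamamoto et al. All our algorithms are
deterministic.
\end{abstract}

\section{Introduction}

Straight-line programs (SLP) are a standard model of compressed text.
Since an SLP may be exponentially shorter than the text it generates, one
looks for algorithms whose cost depends on the length $\bar m$ of the
program alone.

C\'egielski et al.\ \cite{CGLM} showed how to count the windows of such a
text that contain a plain pattern of length $n$ as a subsequence, in time
$O(\bar m n^2\log n)$. Tiskin \cite{T09} obtained time $O(\bar m n^{1.5})$,
both for window counting and for the partial semi-local longest common
subsequence (LCS) problem. He asked whether the former can be solved
faster, and whether the latter can be solved in time $O(\bar m n)$. His
fast multiplication of unit-Monge matrices later brought both bounds down
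to $O(\bar m n\log n)$ \cite{T11,T15}. For window counting, Yamamoto et
al.\ \cite{YBIT} reached $O(\bar m n)$. For LCS, we know of no published
improvement on $O(\bar m n\log n)$.

In this paper, we improve both of these bounds. Our main result is an
algorithm for partial semi-local LCS, and hence for LCS and edit distance,
running in time $O(\bar m n\log\log n)$. Like that of \cite{T09}, it
performs one implicit matrix multiplication per SLP statement. However, the
permutations representing the matrices are never written out. We keep them
as wavelet trees, and show that the trees of a product can be derived from
those of the factors in time $O(n\log\log n)$. This is less than the
$O(n\sqrt{\log n})$ spent by the algorithms of \cite{BGKS,MNV} merely to
build one such tree from an explicit permutation. Our second result, which
is much simpler, counts minimal windows in time
$O(\bar m+n+\bar m n/\log n)$. It extends to windows of bounded or fixed
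length $w$, with a saving whenever $w=n^{1+o(1)}$.

The facts that we need from the semi-local framework of \cite{T09,Tbook}
are stated in Section~\ref{s-semi}.

\section{Subsequence problems on compressed text}

We write $[i:j]=\{i,\ldots,j\}$ and $(i:j]=[i+1:j]$; the corresponding
substring of a string $P$ is $P(i:j]$. An interval is \emph{dyadic} if it
has the form $(k2^e:(k+1)2^e]$. Logarithms are binary.

An \emph{SLP of length $\bar m$} is a list of $\bar m$ statements, each
defining a string either as one character, or as the concatenation of two
strings defined earlier. The last string is the \emph{text} $T$, of length
$m$. The \emph{pattern} $P$ has length $n\ge2$ and is given explicitly.
Characters are integers in $[1:\bar m+n]$.

We work on a word RAM with words of at least $\log(m+\bar m+n)$ bits.
Unit-cost arithmetic on numbers of this size is also assumed in
\cite{CGLM,T09}. Unlike those papers, we pack several small objects into a
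word and process them by table lookup. The cost of building the tables is
included in our bounds.

The \emph{LCS score} of two strings is the greatest length of a common
subsequence.

\begin{definition}[\cite{T09}]
The \emph{partial semi-local LCS problem} asks for an implicit
representation of the LCS scores of $T$ against the substrings of $P$, of
the suffixes of $T$ against the prefixes of $P$, and of the prefixes of $T$
against the suffixes of $P$.
\end{definition}

A \emph{window} is an occurrence of a substring in $T$. It is
\emph{minimal} if it contains $P$ as a subsequence, but none of its proper
subwindows does.

\begin{definition}[\cite{CGLM,T09}]
The \emph{minimal-window problem} asks for the number of minimal windows.
Given $w\in[n:m]$, the \emph{bounded minimal-window problem} asks for the
number of those of length at most $w$, and the \emph{fixed-window problem}
for the number of windows of length $w$ containing $P$ as a subsequence.
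\end{definition}

The last three problems are known as \emph{local subsequence recognition}.
Output-sensitive algorithms for listing minimal windows are given in
\cite{BCG}. Under the Strong Exponential Time Hypothesis, neither the LCS
score \cite{ABBK} nor the shortest minimal window \cite{BGMSW} can be found
in time $O((\bar m n)^{1-\varepsilon})$.

\section{Semi-local LCS and permutation matrices}
\label{s-semi}

We identify a permutation $\pi$ of $[1:s]$ with its set of \emph{points}
$(t,\pi(t))$, and with the permutation matrix having these nonzeros. The
first coordinate of a point is its \emph{position} (row), and the second
its \emph{value} (column). The \emph{order type} of a set of points is the
permutation obtained by replacing both coordinates by their ranks in the
set. We write $\Id_s$ for the identity of size $s$, and $\oplus$ for the
block-diagonal sum. For a permutation $D$ of size $s$, let
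\[
D^\Sigma(i,j)=\#\{t>i: D(t)\le j\},\qquad i,j\in[0:s].
\]
The following three statements are due to Tiskin, and are rewritten here
with integer indices.

\begin{theorem}[\cite{T15,Tbook}]
For permutations $A$, $B$ of equal size, there is a unique permutation
$C=A\boxdot B$ such that
$C^\Sigma(i,k)=\min_j\bigl(A^\Sigma(i,j)+B^\Sigma(j,k)\bigr)$ for all
$i,k$.
\end{theorem}

For explicit permutations of size $s$, the product can be computed in time
$O(s\log s)$ \cite{T15}; see also \cite{GGK}. Directly from the definition,
$(A\oplus\Id_k)\boxdot(B\oplus\Id_k)=(A\boxdot B)\oplus\Id_k$. For $A$ of
size $n+p$ and $B$ of size $n+q$, put
\[
A*B=(\Id_q\oplus A)\boxdot(B\oplus\Id_p).
\]

\begin{lemma}[{\cite[Section 4.2]{T09}}]
\label{l-star}
The last $p$ columns of $A*B$ are those of $\Id_q\oplus A$, and its first
$q$ rows are those of $B\oplus\Id_p$. Its other $n$ points have order type
$\hat A\boxdot\hat B$, where $\hat A$ is the order type of the points in
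the first $n$ columns of $A$, and $\hat B$ that of the points in the last
$n$ rows of $B$.
\end{lemma}

\begin{theorem}[\cite{T09,Tbook}]
\label{t-semi}
Given $P$, one can assign to every nonempty string $S$ a permutation $D_S$
of size $|S|+n$, with the following properties.
\begin{enumerate}
\item[(a)] The LCS score of $S$ and $P(i:j]$ is $j-i-D_S^\Sigma(|S|+i,j)$.
That of the length-$l$ suffix of $S$ and $P(0:j]$ is $j-D_S^\Sigma(l,j)$.
That of the length-$l$ prefix of $S$ and $P(i:n]$ is
$n-i-D_S^\Sigma(|S|+i,|S|+n-l)$.
\item[(b)] $D_{S'S''}=D_{S'}*D_{S''}$.
\item[(c)] Let $S$ be one character, occurring in $P$ at positions
$p_1<\dots<p_k$, and let $p_0=0$, $p_{k+1}=n+1$. The points of $D_S$ are
$(p_l+1,p_{l+1})$ for $l\in[0:k]$, and $(p+1,p)$ for all other positions
$p$ of $P$.
\end{enumerate}
\end{theorem}

Call a point of $D_S$ \emph{essential} if it lies in the last $n$ rows or
in the first $n$ columns. There are between $n$ and $2n$ such points, and
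the formulas in (a) count no others.

\section{Algorithmic techniques}

Throughout this section, $N=2^L$, and
\[
\lambda=\lceil\log L\rceil,\qquad \Delta=2^\lambda=\Theta(L),\qquad
\tau=\Delta^9.
\]
We assume $N>\tau$, which excludes only finitely many $N$. Our aim is to
multiply suitably represented permutations of size $N$ in time
$O(N\lambda)$.

\subsection{Packed computation}

Strings over a constant alphabet are stored with $\Theta(L)$ symbols per
word. It is convenient to describe operations on them by multitape Turing
machines. The word \emph{steps} will always refer to such a machine, and
\emph{time} to the RAM.

\begin{lemma}[Hopcroft, Paul and Valiant \cite{HPV}]
\label{l-tape}
Fix a multitape Turing machine. After preprocessing in time $O(N)$, any
run of $t$ steps can be simulated in time $O(1+t/L)$.
\end{lemma}
\begin{proof}
Cut the tapes into pieces of $\varepsilon L$ cells. Tabulate the effect of
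$\varepsilon L$ steps as a function of the state, the head offsets, and the
three pieces around each head. For a small constant $\varepsilon$, the
table has $O(\sqrt N)$ entries. \qed
\end{proof}

Only a constant number of machines will be used. A \emph{record} is an
object of $O(\lambda)$ bits. Scanning $s$ records, with a constant number
of additions and comparisons on each, takes $O(s\lambda)$ steps. Sorting
$s\le2\tau$ records by merging takes $O(s\lambda^2)$ steps. Similar packing
of short records is used in \cite{CP,BGKS,MNV}. A signed \emph{unary
counter} can be changed by one, or compared with a constant, in $O(1)$
steps.

In time $O(1+t/L)$, a packed string of length $t=O(N)$ can be given symbol
counts for the prefixes ending at word boundaries. We can then count a
symbol in any prefix (\emph{rank}) in time $O(1)$, and find its $k$-th
occurrence (\emph{select}) in time $O(L)$. We use these operations freely.

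\subsection{Merge trees}

\begin{definition}
A \emph{merge tree} of height $H$ for a sequence of distinct values has the
interval of all positions as its root. Each node at depth less than $H$ is
cut into a left and a right part, and the nonempty parts are its children.
The nodes at depth $H$ are single positions. Each internal node has a
\emph{string}, which lists its points in increasing order of value, writing
$0$ for a point in the left part and $1$ for a point in the right part. The
tree is \emph{perfect} if every node is cut in half.
\end{definition}

The strings are stored level by level. Suppose that each of the $s$ points
carries a bit. Interleaving the children's sequences as directed by their
parent's string, from the leaves upwards, converts these bits from position
order to value order; the reverse process converts them back. This
\emph{routing} takes $O(sH)$ steps. By routing a mask, we can also delete
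any set of points from the tree in $O(sH)$ steps.

Now let $s=\tau$ and $H=\log\tau$. Routing the records $1,\ldots,s$
recovers the order type from the tree, and merge sort builds the perfect
tree from the order type. Each takes $O(\tau\lambda^2)$ steps.

\begin{definition}
The \emph{code} of a permutation $\pi$ of size $N$ consists of the perfect
merge trees of $\pi$ and $\pi^{-1}$. A permutation of size $s<N$ is coded
as $\pi\oplus\Id_{N-s}$.
\end{definition}

These are the compressed range trees of Chazelle \cite{Ch}, also known as
wavelet trees \cite{GGV}. A code occupies $O(N)$ words. If we know how many
points of a node have value at most $y$, one rank query gives the same for
its children. Hence the points in any rectangle can be counted in time
$O(L)$.

Reversing the order of values reverses each string. Reversing the order of
positions mirrors the tree and complements its bits. Either change to a
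code takes $O(NL)$ steps, that is, time $O(N)$.

\begin{lemma}
\label{l-chains}
Let $\pi$ be given explicitly, with its points coloured so as to form two
increasing sequences. Then its code can be built in time $O(N)$.
\end{lemma}
\begin{proof}
We go down the tree, holding the colours of each node's points in position
order and in value order. If the left half has $k$ points of some colour,
they are the first $k$ of that colour in value order. So unary counters
give the node's string, and the data for its children, in a linear number
of steps. The total is $O(NL)$ steps. The inverse is treated in the same
way. \qed
\end{proof}

\begin{lemma}
\label{l-restrict}
Let $\pi$ have size $N$, and let $N$ points of
$\rho=\Id_N\oplus\pi\oplus\Id_{2N}$ be marked. From the code of $\pi$ and
the marks, the code of the order type of the marked points can be computed
in time $O(N\lambda)$.
\end{lemma}
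\begin{proof}
We treat one of the two trees; the other is symmetric. The perfect tree of
$\rho$ is built in time $O(N)$, since all its strings outside the subtree
of $\pi$ have the form $0^k1^k$.

To each node of the new tree we assign an interval $J$ of positions of
$\rho$. The root receives all positions, and each interval is cut so as to
halve its marks. For $J$, we hold the left-to-right list of its
$O(\log(2|J|))$ maximal dyadic subintervals. We also hold a sequence of
records, one for each point of $J$ in value order, giving the point's mark
and the index of its subinterval in the list. At the root, this sequence is
obtained by routing the marks.

At most one listed interval $Z$ straddles the cut. Descend from $Z$ in the
tree of $\rho$ until the cut separates two children. The subtrees hanging
off this path partition $Z$. Going back up the path and interleaving, we
find which of them contains each point of $Z$, in value order. The node
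sizes on the path are geometric, so this takes $O(|Z|\lambda)$ steps. We
substitute the result into the sequence of $J$, which then shows on which
side of the cut each point lies. The sides of the marked points form the
required string. Splitting and renumbering the list and the sequence gives
the data for the children.

The time for $J$ is $O(|J|\lambda/L+\log(2|J|))$. By concavity, the $2^d$
disjoint intervals at depth $d$ take time
$O(N\lambda/L+2^d\log(8N/2^d))$. The sum over $d$ is $O(N\lambda)$. \qed
\end{proof}

\subsection{Traces of rectangles}

Suppose that the position range of a rectangle is divided into at most
$\tau$ intervals, called \emph{tiles} and numbered from left to right. The
\emph{trace} of the rectangle lists the tile numbers of its points in value
order.

By \emph{labels} for a set of points we mean records, stored in position
order, which compare in the same way as the points' values. Let a rectangle
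have at most $2\tau$ points. Given its trace, and labels for each tile
separately, a constant number of sorts yields its order type. Indeed, the
rank of the $c$-th smallest point of a tile is the place of the $c$-th
occurrence of that tile in the trace.

\begin{lemma}
\label{l-trace}
A coded permutation $\beta$ of size $N$ can be preprocessed in time
$O(N\lambda)$, so that the trace of any rectangle with $k$ tiles and at
most $\tau$ points can be found in time $O(\tau\lambda^2/L+kL^3)$.
\end{lemma}
\begin{proof}
Call a dyadic interval of values \emph{principal} if its length is
$\tau\Delta^e$ for an integer $e\ge0$. For each principal $K$, list the
points with values in $K$ in position order, and cut the list into
\emph{segments} of length $\tau$. If $e=0$, we store the order type of the
only segment. If $e>0$, we store the order type of every union of two
adjacent segments. Labels for any run of at most $\tau$ consecutive list
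entries can then be copied from one stored order type.

\emph{Query.} The value range of the rectangle splits into $O(\Delta L)$
principal intervals, and at most two parts of principal intervals of length
$\tau$. For each of the former, the rectangle's points form a run in its
list, and $k+1$ counting queries locate the tile boundaries. We copy the
labels of the run, attach tile numbers, and sort by label. For the two end
parts, we do the same with the whole principal interval and discard the
unwanted values; here a label is just the offset of the value. The results
are concatenated. At most $3\tau$ records are sorted, and $O(k\Delta L)$
counting queries are made, as required.

\emph{Preprocessing.} We proceed by increasing $e$. For $e=0$, the order
type comes from the subtree at $K$ of the tree of $\beta^{-1}$.

Let $e>0$, and take a segment of the list of $K$. Its points form one run
in the list of each of the $\Delta$ principal subintervals of the next
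smaller length. These runs, and the relevant substrings on the $\lambda$
intervening levels of the tree of $\beta^{-1}$, are located by $O(\Delta)$
rank queries. We prefix the labels of each run by the number of its
subinterval, and interleave the runs upwards through these levels. This
gives labels for the segment in $O(\tau\lambda^2)$ steps.

Next, two adjacent segments are the points of a rectangle with two tiles
and value range $K$. Binary search with counting queries finds its tile
boundaries and its median value. The median splits it into two rectangles
with $\tau$ points each. Their value ranges are proper subintervals of $K$,
so querying their traces uses only smaller values of $e$. The two traces
and the labels give the order type of the union.

Each segment costs time $O(\tau\lambda^2/L+L^3)=O(\tau\lambda^2/L)$. There
are $N/\tau$ segments for each of the $O(L/\lambda)$ values of $e$, so the
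total is $O(N\lambda)$. \qed
\end{proof}

\subsection{Splitting a product}

The algorithm of \cite{T15} recurses on the middle index of the product. We
recurse on the rows of the result instead, so that each call produces one
string of its merge tree. The subproblems have the following form.

\begin{definition}
A \emph{frame} of order $s$ consists of:
\begin{itemize}
\item a sequence of $s$ \emph{$a$-items} and $s$ \emph{$b$-items},
interleaved in some way;
\item permutations $a$, $b$ of $[1:s]$, which give the $t$-th $a$-item the
\emph{key} $a(t)$, and the $t$-th $b$-item the key $b(t)$;
\item an integer function $h$ on the $2s+1$ gaps before, between and after
the items, changing by at most one from gap to gap.
\end{itemize}
For a set $X$ of $a$-items and a set $Y$ of $b$-items, let
\[
\nu(X,Y)=\min_g\bigl(h(g)+\#\{\text{items of $X$ before $g$}\}
+\#\{\text{items of $Y$ after $g$}\}\bigr).
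\]
Let $X_x$ be the $a$-items of key at most $x$, let $Y_y$ be the $b$-items
of key at most $y$, and let $\nu_0=\nu(\emptyset,\emptyset)$. The frame
\emph{realises} a permutation $\pi$ if
\[
\nu(X_x,Y_y)=\nu_0+\#\{u\le x:\pi(u)\le y\}\qquad
\text{for all } x,y\in[0:s].
\]
\end{definition}

Additive constants in $h$ are irrelevant, so we store only its differences.

To \emph{drop} a set of items, we remove them and replace $h$ by
\[
h'(g)=\min_{g'}\bigl(h(g')+
\#\{\text{retained items between $g$ and $g'$}\}\bigr).
\]
This function is constant across dropped items, and changes by at most one
across retained ones. It gives the same $\nu$ on sets of retained items:
we have $h'\le h$, while moving from $g$ to $g'$ changes the item counts in
$\nu$ by at most the number of retained items passed.

To \emph{fix} a set of items, we add their contribution in the definition
of $\nu$ to $h$, and then drop them. This amounts to including them in all
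arguments of $\nu$. In both operations, the remaining keys are renumbered
in order.

Either operation on $h$ takes $O(s)$ steps. Let $\chi_g$ be $1$ if the item
just before gap $g$ is retained, and $0$ otherwise. A forward sweep
computes $h_1(g)=\min(h(g),h_1(g-1)+\chi_g)$, and a backward sweep computes
$h'(g)=\min(h_1(g),h'(g+1)+\chi_{g+1})$. All these functions have bounded
differences, so $h-h_1$ and $h_1-h'$ can be kept on unary counters.

Now take a frame of even order $s$. Fix the items of $X_{s/2}$ and drop the
other $a$-items. This leaves a function $f$ on the gaps $[0:s]$ of the
sequence of $b$-items, which we number $1,\ldots,s$. Define
\begin{gather*}
M(g,y)=f(g)+\#\{t>g:b(t)\le y\},\\
\gamma(y)=\text{the largest $g$ minimising $M(g,y)$},\qquad
G=\{t:\gamma(b(t)-1)<t\}.
\end{gather*}
Note that $\min_g M(g,y)=\nu(X_{s/2},Y_y)$. The next lemma is a version of
the usual argument for greedy bases of matroids.

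\begin{lemma}
\label{l-split}
Let the frame realise $\pi$.
\begin{enumerate}
\item[(a)] The function $\gamma$ is nondecreasing, and the keys of the
items in $G$ are $\pi(1),\ldots,\pi(s/2)$.
\item[(b)] If $t\in G$, $t'>t$ and $b(t')<b(t)$, then $t'\in G$.
\item[(c)] Dropping all items outside $X_{s/2}\cup G$ gives a frame
realising the order type of the first half of $\pi$. Fixing all items in
$X_{s/2}\cup G$ gives a frame realising the order type of the second half.
\end{enumerate}
\end{lemma}
\begin{proof}
Inserting an item into $Y$ adds one to the minimised expression at all gaps
before that item. Since the expression is an integer, we have:
\begin{itemize}
\item[($\dagger$)] the minimum rises by one if the largest minimiser
precedes the item, and is unchanged otherwise; in both cases, the largest
minimiser does not decrease.
\end{itemize}
Let $G_x$ be the set of $b$-items with keys $\pi(1),\ldots,\pi(x)$. As the
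frame realises $\pi$, these are exactly the items that raise
$\nu(X_x,\cdot)$ when all $b$-items are inserted in key order. By
($\dagger$), $\gamma$ is nondecreasing and $G=G_{s/2}$, proving (a). For
(b), we have $\gamma(b(t')-1)\le\gamma(b(t)-1)<t<t'$.

Suppose that only the items of a set $Y\subseteq G_x$ are inserted, in key
order. By ($\dagger$), the largest minimiser before each insertion is no
greater than it was in the full process. So every insertion still raises
the minimum, and
\[
\nu(X_x,Y)=\nu_0+|Y|\qquad\text{for all } Y\subseteq G_x.
\]
If $x\le s/2$, then $G_x\cap Y_y\subseteq G\cap Y_y\subseteq Y_y$. The
monotone function $\nu(X_x,\cdot)$ agrees on the two outer sets, hence
$\nu(X_x,G\cap Y_y)=\nu(X_x,Y_y)$. This is the first claim of (c).

If $x\ge s/2$, then $Y_y\cup G$ contains the subset $(G_x\cap Y_y)\cup G$
of $G_x$. Therefore
\[
\nu(X_x,Y_y\cup G)\ge\nu_0+|G_x\cap Y_y|+|G\setminus Y_y|
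=\nu(X_x,Y_y)+|G\setminus Y_y|.
\]
The opposite inequality follows from ($\dagger$). The common value is
$\nu_0+s/2+\#\{u\in(s/2:x]:\pi(u)\le y\}$, which proves the second claim.
\qed
\end{proof}

\subsection{Multiplication of coded permutations}

Let $C=A\boxdot B$ have size $N$. The \emph{root frame} has alternating
items, starting with an $a$-item. It has $h=0$, and its key permutations
are $\alpha(t)=N+1-A^{-1}(t)$ and $\beta=B$. A gap just after an $a$-item
is never better than the gap just before it, so
\[
\nu(X_x,Y_y)=\min_j\bigl(A^\Sigma(N-x,j)+B^\Sigma(j,y)\bigr)
=C^\Sigma(N-x,y).
\]
Thus the root frame realises $\pi(u)=C(N+1-u)$.

We apply Lemma~\ref{l-split}(c) recursively. There is one \emph{call} for
each dyadic interval $I\subseteq[1:N]$ of length $s\ge2$. Its frame has
order $s$, and realises the order type of $\pi$ on $I$. Its $a$-items are
those with original keys in $I$, so membership in $X_{s/2}$ is read from
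the string of $I$ in the merge tree of $\alpha^{-1}$. Let $U$ and $V$ be
the bit strings marking the points of $b$ outside $G$, in position order
and in value order respectively. By Lemma~\ref{l-split}(a), \emph{$V$ is
the string of $I$ in the perfect merge tree of $\pi$}.

Finding $V$ is a unit-Monge matrix-vector multiplication, which takes time
$O(s)$ on explicit input \cite{G12}. We can afford only about $s\lambda/L$,
so we cannot even write down the permutation $b$ of a call. We will access
it in two ways: by a few slow global queries, and by scanning a packed
description of its local order.

The permutation $b$ is the order type of a subset of the points of $\beta$.
A \emph{probe} either translates a position or value of $b$ into the
corresponding one of $\beta$, or counts the points of $b$ in a rectangle.

\begin{lemma}
\label{l-probe}
Suppose that every proper ancestor of a call has stored its strings $U$,
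$V$, and can evaluate its function $\gamma$, at arguments less than its
order, in time $O(L)$. Then a probe takes time $O(L^2)$.
\end{lemma}
\begin{proof}
A coordinate is translated to the parent by one select query on $U$ or $V$;
we translate $0$ to $0$. For counting, it suffices to find either of
\[
\sigma(g,y)=\#\{t>g:b(t)\le y\},\qquad
\bar\sigma(g,y)=\#\{t\le g:b(t)>y\},
\]
since $\sigma-\bar\sigma=y-g$. At the root, we use the code of $\beta$.
Elsewhere, we translate $(g,y)$ to $(g',y')$, and obtain the parent's two
counts by one recursive query. Let $s'$, $\gamma$, $G$ belong to the
parent.

If $y'<s'$ and $\gamma(y')\le g'$, then all points counted by the parent's
$\sigma$ are in $G$, as $\gamma$ is nondecreasing. So the first child has
the parent's $\sigma$, and the second has $\sigma=0$. Otherwise, no point
counted by the parent's $\bar\sigma$ is in $G$. So the first child has
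$\bar\sigma=0$, and the second has the parent's $\bar\sigma$. Each of at
most $L$ levels takes time $O(L)$. \qed
\end{proof}

By binary search, the point of least or greatest position or value in a
rectangle can then be found in time $O(L^3)$.

\begin{definition}
An \emph{atlas} of a permutation is a partition of its positions into
intervals of length at most $\tau$, called \emph{blocks}. Each block is
equipped with labels, and with a merge tree of height $\log\tau$. The atlas
is \emph{fresh} if all blocks have length $\tau$.
\end{definition}

The \emph{data} of a call are its interleaving, its function $h$, an atlas
of $b$, and an atlas of $b^{-1}$. We speak of \emph{position blocks} and
\emph{value blocks} respectively, and denote their total number by $r$. The
labels of a value block compare in the same way as the positions of its
points. In the next two lemmas, probes are assumed to take time $O(L^2)$.

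\begin{lemma}
\label{l-call}
From the data of a call, we can compute in time $O(s\lambda/L+rL^3)$ the
strings $U$, $V$, the data of both children, and a structure evaluating
$\gamma(y)$, $y<s$, in time $O(L)$. Each atlas of a child has no more
blocks than the corresponding atlas of the parent. If each atlas has one
block, then $V$ and the children's data can be computed without probes, in
time $O(1+s\lambda/L)$.
\end{lemma}
\begin{proof}
We obtain $f$ in $O(s)$ steps, and continue in four stages.

\emph{Local minima.} Let $J=(g_0:g_1]$ be a node in the tree of a position
block, and let $c\in[0:|J|]$. Let $\mu_J(c)$ be the minimum over
$g\in[g_0:g_1]$ of
\[
f(g)-f(g_0)+\#\{t\in(g:g_1]:
\text{$b(t)$ is among the $c$ smallest values in $J$}\},
\]
and let $\gamma_J(c)$ be the largest minimiser. By ($\dagger$), the
sequences $\mu_J$ and $\gamma_J-g_0$ are nondecreasing, and their terms are
at most $|J|$ in absolute value. We write their first terms, their
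differences, and $f(g_1)-f(g_0)$ in unary, using $O(|J|)$ bits.

Let $J$ have two children $J'$, $J''$, meeting at gap $g'$. If they contain
$c'$ and $c''$ of the $c$ smallest values in $J$, then
\[
\mu_J(c)=\min\bigl(\mu_{J'}(c')+c'',\ f(g')-f(g_0)+\mu_{J''}(c'')\bigr).
\]
Moreover, $\gamma_J(c)=\gamma_{J''}(c'')$ if the second term attains the
minimum, and $\gamma_J(c)=\gamma_{J'}(c')$ otherwise. As $c$ increases, the
string of $J$ tells which of $c'$, $c''$ increases. Each term changes by at
most one, and $\gamma_{J'}$, $\gamma_{J''}$ move by at most $|J|$ in total.
We keep the difference of the two terms, and the difference of the two
minimisers, on unary counters. This gives $\mu_J$ and $\gamma_J$ in
$O(|J|)$ steps. Leaves and nodes with one child are trivial. Altogether,
this stage takes $O(s\lambda)$ steps.

\emph{Global minima.} From now on, $J=(g_0:g_1]$ denotes a whole position
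block. Let $c_J(y)$ be the number of its points with value at most $y$.
Then
\[
\min_{g\in[g_0:g_1]}M(g,y)=f(g_0)+\mu_J(c_J(y))+\sigma(g_1,y),
\]
which can be evaluated by probes in time $O(L^2)$. Let $J(y)$ be the last
block for which this quantity is smallest. It is the last block with
$\gamma(y)\in[g_0:g_1]$, so it is nondecreasing in $y$. Hence the sets
\[
K_J=\{v\in[1:s]:J(v-1)=J\}
\]
are consecutive, possibly empty, intervals.

We find them by the standard search for monotone minima \cite{AKMSW}. Given
an interval of arguments and an interval of candidate blocks, we stop if
there is only one candidate. Otherwise, we evaluate all candidates at the
middle argument, and recurse on both sides. On each of the $O(L)$ levels of
this search, the candidate intervals overlap only at their ends, so $O(r)$
evaluations are made. The time is $O(rL^3)$. We also compute $c_J$ at the
two boundaries of each $K_J$.

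\emph{The set $G$.} For $v\in K_J$, we have
\begin{equation}
\label{e-gamma}
\gamma(v-1)=\gamma_J(c_J(v-1))\in[g_0:g_1].
\end{equation}
So a point $(t,v)$ with $v\in K_J$ is outside $G$ if $t$ is to the left of
$J$, and in $G$ if $t$ is to the right of $J$. If it is the $c$-th smallest
point of $J$, then by ($\dagger$) it is in $G$ exactly when
$\mu_J(c)>\mu_J(c-1)$.

To obtain $U$, consider the points of a block $J$ in value order. Those
with values before $K_J$ are in $G$, those with values after $K_J$ are not,
and the rest are decided by the differences of $\mu_J$. We route these bits
to position order.

To obtain $V$, intersect the intervals $K_J$ with the value blocks. This
gives $O(r)$ intervals. For each such interval $K\subseteq K_J$, and each
$g\in\{g_0,g_1\}$, find in time $O(L^3)$ the rightmost point of
$[1:g]\times K$, if any, and read its label in the value block. Comparing
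the labels of $K$ with these two thresholds classifies each of its points
as left of, inside, or right of $J$. Merging the classification with the
differences of the $\mu_J$ gives $V$. This stage takes $O(s\lambda)$ steps,
and further time $O(rL^3)$.

We keep the classification string. Given $v$, binary search finds $J$ with
$v\in K_J$, and rank queries on this string give $c_J(v-1)$. A select query
on the unary form of $\gamma_J$ then evaluates \eqref{e-gamma}. This takes
time $O(L)$, and uses no probes.

\emph{The children.} Knowing $U$, we perform the dropping and fixing of
Lemma~\ref{l-split}(c) in $O(s)$ steps. For each child, we delete the other
child's points from all labels and trees, using $U$ and $V$ as masks, and
discard empty blocks. This takes $O(s\lambda)$ steps.

Finally, suppose that each atlas has one block. Then $V$ is given directly
by the differences of $\mu_J$, and $U$ by routing $V$. The whole call is a
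single run of $O(s\lambda)$ steps. \qed
\end{proof}

As the recursion proceeds, blocks become shorter, and the term $rL^3$ would
eventually dominate. To rebuild long blocks, we need comparisons that the
atlases do not record. The following property lets us recover them from
$\beta$.

Call a set $Q$ of points of $\beta$ \emph{convex} if, whenever
$(t,v),(t',v')\in Q$ with $t<t'$ and $v>v'$, all points of $\beta$ in
$[t:t']\times[v':v]$ belong to $Q$. \emph{The point set of every call is
convex.} This is clear at the root. For a child, any point in such a
rectangle belongs to the parent by induction. By Lemma~\ref{l-split}(b), it
is in $G$ if $(t,v)$ is, and outside $G$ if $(t',v')$ is. So it belongs to
the same child.

\begin{lemma}
\label{l-refresh}
Let $\beta$ and $\beta^{-1}$ be preprocessed by Lemma~\ref{l-trace}. The
atlases of a call of order $s\ge\tau$ can be replaced by fresh ones in time
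$O(s\lambda^2/L+rL^7)$.
\end{lemma}
\begin{proof}
Convexity is symmetric in the two coordinates, so it suffices to treat the
atlas of $b$. We need the order type of each new block $Z=(z_0:z_1]$, since
its labels and tree then follow in $O(\tau\lambda^2)$ steps. As the tiles
of $Z$, take its nonempty intersections with the old position blocks. Each
atlas has at least $s/\tau$ blocks, so there are at most $r$ tiles
altogether.

At most $r/L^5$ new blocks have more than $L^5$ tiles. For these, we find
every point by binary search with probes, and sort. This takes time
$O((r/L^5)\tau L^3)=O(rL^7)$.

For every other $Z$, the old atlas provides labels for each tile, so it
remains to find the trace of $Z\times[1:s]$. Let
\[
\ell(g)=\min\{b(t):t>g\},\qquad u(g)=\max\{b(t):t\le g\},
\]
with $\ell(s)=s+1$ and $u(0)=0$. Both functions are nondecreasing, and can
be evaluated in time $O(L^3)$. The values of $Z$ lie in
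$[\ell(z_0):u(z_1)]$. They are therefore covered by the following disjoint,
possibly empty, intervals, listed in increasing order:
\begin{gather*}
K^-=[\ell(z_0):\ell(z_1)-1],\qquad K^0=[\ell(z_1):u(z_0)],\\
K^+=[\max(u(z_0)+1,\ell(z_1)):u(z_1)].
\end{gather*}
We find the three corresponding traces, and concatenate them.

If $K^0$ is nonempty, then $b$ has a point of value $u(z_0)$ to the left of
$Z$, and a point of the smaller value $\ell(z_1)$ to the right of $Z$.
Translate $Z\times K^0$ and its tile boundaries into the coordinates of
$\beta$. By convexity, every point of $\beta$ in the translated rectangle
belongs to the call. So this rectangle has at most $\tau$ points, and the
same trace as $Z\times K^0$. Lemma~\ref{l-trace} finds these traces, for
all $Z$, in time $O(s\lambda^2/L+rL^3)$.

The intervals $K^-$ of different new blocks are disjoint, and so are the
intervals $K^+$. Cutting them at the boundaries of the value blocks thus
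gives $O(r)$ intervals $K$, of total length at most $2s$. For each such
$K$, we make $O(L^5)$ probes to count the points with values in $K$ to the
left of each tile boundary of its block $Z$. We sort these points by their
labels in the value block, which puts them in position order. Using the
counts, we attach tile numbers and discard the points outside $Z$. Sorting
back into value order gives the trace of $Z\times K$. The total time is
$O(s\lambda^2/L+rL^7)$. \qed
\end{proof}

\begin{theorem}
\label{t-mult}
Given the codes of permutations $A$, $B$ of size $N$, the code of
$A\boxdot B$ can be computed in time $O(N\log\log N)$.
\end{theorem}
\begin{proof}
We obtain the codes of $\alpha$ and $\beta$ in time $O(N)$, and preprocess
$\beta$, $\beta^{-1}$ by Lemma~\ref{l-trace} in time $O(N\lambda)$. Fresh
atlases for the root come from the lowest $\log\tau$ levels of the code of
$\beta$, in time $O(N\lambda^2/L)$. We execute the calls from the root
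downwards by Lemma~\ref{l-call}, which maintains the hypothesis of
Lemma~\ref{l-probe}. On entering a call of order $\tau\Delta^e$, for any
integer $e\ge0$, we first refresh its atlases by Lemma~\ref{l-refresh}.

A level of the recursion with fresh atlases has $2N/\tau$ blocks. This
number at most doubles from one level to the next, and refreshes are at
most $\lambda$ levels apart. Hence on every level with $s\ge\tau$, the
values of $r$ sum to at most $2\Delta N/\tau=O(N/L^8)$. Each such level
takes time $O(N\lambda/L)$. Each of the $O(L/\lambda)$ refreshed levels
takes further time $O(N\lambda^2/L+N/L)$. Both contributions total
$O(N\lambda)$.

After the refresh at $s=\tau$, every atlas has one block. The $O(N)$
remaining calls take time $O(1+s\lambda/L)$ each, and $O(N)$ in total.

The strings $V$ form the merge tree of $\pi$. Now reverse the item sequence
of the root frame, and exchange the roles of the two kinds of items. The
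resulting frame has the same form, and realises $\pi^{-1}$. A second run
therefore gives the merge tree of $\pi^{-1}$. Reversing the positions of
$\pi$ gives the code of $A\boxdot B$. \qed
\end{proof}

\section{The algorithms}

\subsection{Partial semi-local LCS}

We follow the evaluation scheme of \cite{T09}, keeping every permutation in
coded form.

\begin{algo}[Partial semi-local LCS]
\label{a-lcs}\mbox{}
\begin{description}
\item[Input:] an SLP of length $\bar m$ generating $T$; a pattern $P$ of
length $n$.

\item[Output:] a structure of $O(n)$ words, returning any partial
semi-local LCS score of $T$ against $P$ in time $O(\log n)$.

\item[Description.] Let $N$ be the least power of two with $N\ge3n$. For
each string $S$ defined by the SLP, in order, we compute the code of the
order type $E_S$ of the essential points of $D_S$. We also compute two
separate sorted lists, of the rows and of the columns that these points
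occupy in $D_S$.

If $S$ is a character, then $E_S$ consists of two increasing sequences by
Theorem~\ref{t-semi}(c). The identity padding can be appended to either
sequence, and Lemma~\ref{l-chains} applies.

Let $S=S'S''$, where $E_{S'}$ and $E_{S''}$ have sizes $n+p$ and $n+q$.
Note that $n+p+q\le N$. Lemma~\ref{l-restrict} gives the code of
$\Id_q\oplus E_{S'}$. Because of the padding, the code of
$E_{S''}\oplus\Id_p$ is that of $E_{S''}$. Theorem~\ref{t-mult} then gives
the code of $F=E_{S'}*E_{S''}$.

Apply Lemma~\ref{l-star} both to $D_S=D_{S'}*D_{S''}$ and to $F$. The
permutations $\hat A$, $\hat B$ are the same in the two cases. Also, a
point that $D_S$ inherits unchanged from $D_{S'}$ or $D_{S''}$ is essential
exactly when it was essential there. Hence $F$ is the order type of a set
of points of $D_S$ containing all the essential ones. The rows of this set
are the first $q$ listed rows of $S''$, followed by the listed rows of $S'$
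increased by $|S''|$. Its columns are the listed columns of $S''$, followed
by the last $p$ listed columns of $S'$ increased by $|S''|$.

The essential points are those in the last $n$ rows or the first $n$
columns of $F$. Routing these two masks marks them both in position order
and in value order. We filter the two lists accordingly, and obtain the
code of $E_S$ by Lemma~\ref{l-restrict}, taking the padding from the
trailing identity.

A query is answered by Theorem~\ref{t-semi}(a). Binary search in the lists
of $T$ converts the arguments of $D_T^\Sigma$ into those of $E_T^\Sigma$,
and one counting query in the code gives the result.

\item[Cost analysis.] The tables of Lemma~\ref{l-tape} are built once, in
time $O(n)$. A character takes time $O(n)$. A concatenation uses
Theorem~\ref{t-mult} once and Lemma~\ref{l-restrict} twice, and otherwise
takes time $O(n)$. The total is $O(\bar m n\log\log n)$.
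\end{description}
\end{algo}

\begin{theorem}
The partial semi-local LCS problem, and in particular the LCS problem, for
an SLP of length $\bar m$ and a plain pattern of length $n$ can be solved
deterministically in time $O(\bar m n\log\log n)$.
\end{theorem}

If the essential points are wanted explicitly, as in \cite{T09}, a single
decoding lists them in additional time $O(n\log n)$.

The theorem also applies to the Levenshtein distance. Insert a new symbol
before every character of $T$ and $P$, which increases $\bar m$ and $n$ by
a constant factor. The distance is then $m+n$ minus the LCS score of the
new strings \cite{Tbook}.

\subsection{Local subsequence recognition}

We start from recurrences of the kind used in \cite{CGLM,YBIT}. For a
string $S$ and $i\in[0:n]$, define:
\begin{itemize}
\item $\varphi_S(i)$, the largest $j\ge i$ such that $P(i:j]$ is a
subsequence of $S$;
\item $e_S(i)$, the length of the shortest prefix of $S$ having $P(i:n]$ as
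a subsequence;
\item $d_S(i)$, the length of the shortest suffix of $S$ having $P(0:i]$ as
a subsequence.
\end{itemize}
Undefined lengths are $\infty$. The functions $\varphi_S$, $d_S$ are
nondecreasing, and $e_S$ is nonincreasing. For $S=S'S''$, greedy matching
gives
\begin{equation}
\label{e-rec}
\varphi_S(i)=\varphi_{S''}(\varphi_{S'}(i)),\qquad
e_S(i)=
\begin{cases}
e_{S'}(i)&\text{if }\varphi_{S'}(i)=n,\\
|S'|+e_{S''}(\varphi_{S'}(i))&\text{otherwise.}
\end{cases}
\end{equation}
The function $d_S$ is obtained in the same way from the reversed strings.
The window formed by the last $p$ characters of $S'$ and the first $q$
characters of $S''$ contains $P$ as a subsequence exactly when
\begin{equation}
\label{e-cross}
d_{S'}(i)\le p\quad\text{and}\quad e_{S''}(i)\le q\qquad
\text{for some } i\in[0:n].
\end{equation}
We call such a window \emph{crossing} if $p,q\ge1$.

Our saving comes from the fact that minimal windows can be counted without
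knowing any lengths. Call $i\in[1:n]$ a \emph{jump} of a function if its
values at $i-1$ and $i$ differ.

\begin{algo}[Minimal windows]
\label{a-min}\mbox{}
\begin{description}
\item[Input:] an SLP of length $\bar m$ generating $T$; a pattern $P$ of
length $n$.

\item[Output:] the number of minimal windows in $T$.

\item[Description.] For each string $S$ of the SLP, we store the number of
its minimal windows. We also store $O(n)$ bits: the function $\varphi_S$ by
unary differences, the set of jumps of $e_S$, and their counterparts for
the reversed strings, which give the jumps of $d_S$. For a character, the
number is zero, and the bits follow from its match mask in $P$.

Let $S=S'S''$. Then $i$ is a jump of $e_S$ exactly when it is a jump of
$e_{S'}$, or $(\varphi_{S'}(i-1):\varphi_{S'}(i)]$ contains a jump of
$e_{S''}$. Indeed, by \eqref{e-rec}, the first condition decides when both
endpoints of this interval equal $n$, and the second when neither does. If
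only the upper endpoint equals $n$, then $i$ is a jump of both $e_{S'}$ and
$e_S$. As $\varphi_{S'}$ is monotone, one simultaneous scan gives these
jumps and $\varphi_S$. The reversed data are treated likewise.

By \eqref{e-cross}, the crossing minimal windows correspond to those
distinct pairs $(d_{S'}(i),e_{S''}(i))$ that are finite, positive, and
coordinatewise minimal among all the pairs. Divide $[0:n]$ into maximal
runs on which the pair is constant. A zero coordinate occurs exactly in the
first and the last run. By monotonicity, any other run qualifies exactly
when $e_{S''}$ jumps on entering it and $d_{S'}$ jumps on leaving it; these
two jumps also force the pair to be finite. We count such runs by one scan,
and add the numbers stored for $S'$ and $S''$.

\item[Cost analysis.] Use Lemma~\ref{l-tape} with $N=\Theta(n)$. The packed
match masks of the at most $\bar m$ characters of the SLP are cleared, and
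then filled by one pass over $P$. Each statement takes $O(n)$ steps, and
hence time $O(1+n/\log n)$. The total is $O(\bar m+n+\bar m n/\log n)$.
\end{description}
\end{algo}

\begin{algo}[Bounded minimal windows and fixed windows]\mbox{}
\begin{description}
\item[Input:] as in Algorithm~\ref{a-min}, and a length $w\in[n:m]$.

\item[Output:] the answers to the bounded minimal-window and fixed-window
problems.

\item[Description.] Let $\kappa=\lceil\log(2w/n)\rceil$. In addition to the
data of Algorithm~\ref{a-min}, we store $\min(d_S,w)$ and $\min(e_S,w)$ in
Elias--Fano form \cite{E74}. That is, the low $\kappa$ bits of each term
are written out, and the high parts, which are monotone and at most $n$,
are given by unary differences. This takes $O(n\kappa)$ bits.

Suppose that a constant number of such sequences are scanned monotonically.
Any fixed signed sum of their current terms, and of given numbers in
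$[0:w]$, can be maintained with a unary counter for the high parts. The
counter moves by $O(n)$ in total. The sign of the sum is that of the
counter, unless the counter is within a constant of zero, in which case it
is found from the low parts in $O(\kappa)$ steps. Thus the truncated form
of \eqref{e-rec}, using $\min(|S'|,w)$ for $|S'|$, is evaluated in
$O(n\kappa)$ steps.

A crossing window of length at most $w$ has $p,q<w$, so truncation does not
affect \eqref{e-cross} for it. For the bounded problem, we count only those
runs of Algorithm~\ref{a-min} with $d_{S'}(i)+e_{S''}(i)\le w$. For the
fixed-window problem, the crossing windows to be counted correspond to the
integers $p$ in
\[
[\max(1,w-|S''|):\min(w-1,|S'|)]\ \cap\
\bigcup_i\,[d_{S'}(i):w-e_{S''}(i)].
\]
Both endpoints of the intervals in the union are nondecreasing in $i$. One
scan therefore adds up the number of new integers in each interval. These
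numbers total at most $w$, so their high parts total $O(n)$. In both
problems, we add the counts for $S'$ and $S''$.

\item[Cost analysis.] Each statement takes $O(n\kappa)$ steps. The total
time is $O(\bar m+n+\bar m n\kappa/\log n)$.
\end{description}
\end{algo}

\begin{theorem}
The minimal-window problem can be solved in time
$O(\bar m+n+\bar m n/\log n)$. The bounded minimal-window and fixed-window
problems can be solved in time $O(\bar m+n+\bar m n\log(2w/n)/\log n)$.
\end{theorem}

\section{Conclusions}

We have solved the partial semi-local LCS problem for a compressed text and
a plain pattern in time $O(\bar m n\log\log n)$. This falls short of the
bound $O(\bar m n)$ asked for in \cite{T09} by a factor of $\log\log n$,
and that question remains open. The factor arises because each point
carries $\Theta(\log\log n)$ bits of local order information through each
of the $\log n$ levels of the multiplication. Our parameters were chosen to
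simplify the analysis, and the result is purely asymptotic.

Theorem~\ref{t-mult} does not speed up a single product of explicit
permutations, because of the cost of coding and decoding. It is useful when
products are fed into further products, and may therefore apply to other
algorithms built on semi-local string comparison.

We have also taken minimal-window counting a logarithmic factor below
$O(\bar m n)$. For the two problems with a length parameter, our saving
vanishes when $w\ge n^{1+\varepsilon}$. We do not know whether time
$o(\bar m n)$ is achievable for all $w$.

\end{document}
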